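\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{booktabs,tcolorbox}
\usepackage[colorlinks,linkcolor=blue,citecolor=violet]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\key}{\mathrm{key}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\NE}{\mathrm{NE}}
\newcommand{\NW}{\mathrm{NW}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\SE}{\mathrm{SE}}

\title{Fully Dynamic Hitting Sets of Arbitrary Squares\\ in Polylogarithmic Update Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the geometric hitting set problem, we choose as few points as possible from a given set so that every range in a given family contains one of them. For intervals and for unit squares, an approximate solution can be maintained quickly while both points and ranges are inserted and deleted. Chan, He, Suri, and Xue (SODA~2022) asked whether sublinear update time is possible for squares of arbitrary sizes.

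We show that it is. For integer coordinates bounded by $N$, we maintain a constant-factor approximation deterministically, in $(\log N)^{O(1)}$ worst-case time per update. For $n$ objects with no bound on the precision of the coordinates, we maintain an $O(1/\delta)$-approximation in $O(n^\delta)$ amortized time, for every fixed $\delta>0$. In contrast, set cover by squares is known to need polynomial update time under the OMv conjecture. We note that the same is true of hitting rectangles whose aspect ratios are arbitrarily close to~1.

The construction has two parts. (i)~We adapt the bottom-up scheme on shifted nonatrees that Bhore, N\"ollenburg, T\'oth, and Wulms (SoCG~2024) devised for independent sets of disks. (ii)~We split the squares through a common point into five families, each governed by only two staircases of points, and give a dynamic data structure for such a family.
\end{abstract}

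\section{Introduction}

Given a family of subsets of a ground set, the \emph{hitting set} problem asks for the fewest elements that meet every member of the family. It appears on Karp's list of \textsf{NP}-complete problems~\cite{Karp}. For general families, the logarithmic ratio of the greedy algorithm is optimal unless $\mathsf{P}=\mathsf{NP}$~\cite{DS}.

\medskip\noindent\textbf{Geometric Hitting Set.}
In the geometric version, the ground set is a set $P$ of points and the family is a set $\mathcal S$ of ranges. Only points of $P$ may be chosen. This distinguishes the problem from \emph{piercing}, where any point of the plane is allowed. Throughout the paper, squares and rectangles are closed and axis-parallel.

Hitting set is \textsf{NP}-hard already for unit squares~\cite{FPT}. Reweighting turns small $\eps$-nets into approximation algorithms~\cite{Clarkson,BG}, with a constant ratio for squares and other pseudo-disks~\cite{PR} and a doubly logarithmic ratio for rectangles~\cite{AES}. For pseudo-disks, local search gives a \textsf{PTAS}~\cite{MR}.

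\medskip\noindent\textbf{Dynamic Geometric Hitting Set.}
In the \emph{fully dynamic} setting, both points and ranges are inserted and deleted. Agarwal et al.~\cite{ACSXX} obtained polylogarithmic update time for intervals, and a constant ratio with $O(n^{1/2+\delta})$ update time for unit squares. Chan, He, Suri, and Xue~\cite{CHSX} reduced the latter bound to $2^{O(\sqrt{\log n})}$.

For unit squares, hitting set is equivalent to \emph{set cover}, in which one chooses squares to cover the points. The equivalence fails as soon as the sizes vary, and the subsequent progress on arbitrary squares concerns set cover. Chan and He~\cite{CH} achieved a constant ratio in $O(n^{2/3+\delta})$ time, which was improved to $O(n^{1/2+\delta})$~\cite{CHSX}. Dallant and Iacono~\cite{DI} proved a lower bound of $n^{1/3-o(1)}$ under the Online Matrix-Vector Multiplication (OMv) conjecture.

The results on hitting arbitrary squares keep $P$ fixed. When only the ranges change, Khan et al.~\cite{KLRSW} maintain an $O(\log^7 n)$-approximation in polylogarithmic worst-case time, even for rectangles. When squares arrive online, De, Singh, and T\'oth~\cite{DST} achieve the optimal competitive ratio $O(\log n)$. Fast dynamic algorithms are also known for piercing~\cite{BC} and for independent sets~\cite{HNW,BNTW,BC}, but these problems have no prescribed point set. The following question from~\cite{CHSX} has, to our knowledge, remained open.

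\begin{tcolorbox}
\begin{question}\label{q:main}
Can an approximate hitting set for squares of arbitrary sizes be maintained in sublinear time per insertion or deletion of a point or a square?
\end{question}
\end{tcolorbox}

\subsection*{Our Contributions}

Our answer to Question~\ref{q:main} is yes, and the update time is far below the lower bound for set cover. Table~\ref{tab:results} lists the results.

\begin{table}[ht]
\centering\small
\begin{tabular}{lllll}
\toprule
Ranges & Updates & Ratio & Update time & Reference\\
\midrule
Intervals & both & $1+\eps$ & $(\log n)^{O(1)}$ amortized & \cite{ACSXX}\\
Unit squares & both & $O(1)$ & $2^{O(\sqrt{\log n})}$ amortized & \cite{CHSX}\\
Rectangles & ranges & $O(\log^7 n)$ & $(\log n)^{O(1)}$ worst-case & \cite{KLRSW}\\
\midrule
Squares, $N\times N$ grid & both & $O(1)$ & $(\log N)^{O(1)}$ worst-case & Theorem~\ref{thm:grid}\\
Squares & both & $O(1/\delta)$ & $O(n^\delta)$ amortized & Theorem~\ref{thm:real}\\
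Squares & both & $O(\frac{\log n}{\log\log n})$ & $(\log n)^{O(1)}$ amortized & Theorem~\ref{thm:real}\\
Aspect ratio $\le 1+\eta$ & both & any & $n^{1/2-o(1)}$ needed (OMv) & Theorem~\ref{thm:lb}\\
\bottomrule
\end{tabular}
\caption{Dynamic hitting set. ``Both'' means that points and ranges may be inserted and deleted.}
\label{tab:results}
\end{table}

One new point can lower the optimum from $\Omega(n)$ to $1$, so the solution must be stored implicitly, as in~\cite{ACSXX,CHSX}. We maintain an estimate of the optimum, detect infeasibility, and list a solution on request in output-sensitive time. Section~\ref{sec:pre} gives the definition. Our main result concerns integer coordinates.

\begin{theorem}\label{thm:grid}
For a fully dynamic set of points and squares of arbitrary sizes with coordinates in $\{0,\dots,N\}$, an $O(1)$-approximate hitting set can be maintained deterministically with worst-case update time $(\log N)^{O(1)}$.
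\end{theorem}

For coordinates of $O(\log n)$ bits, this time is polylogarithmic in the number $n$ of objects. The dependence on $N$ can also be removed altogether, at some cost.

\begin{theorem}\label{thm:real}
Let $\beta\ge 4$. For a fully dynamic set of at most $n$ points and squares with real coordinates in a fixed bounding box, an $O(1+\log_\beta n)$-approximate hitting set can be maintained deterministically with amortized update time $(\beta\log n)^{O(1)}$. In particular, ratio $O(1/\delta)$ is possible in $O(n^\delta)$ time for every fixed $\delta>0$.
\end{theorem}

If the points are fixed, we can keep an explicit solution of constant ratio (Corollary~\ref{cor:explicit}).

Our starting point is the algorithm of Bhore, N\"ollenburg, T\'oth, and Wulms~\cite{BNTW} for independent sets of disks. It places every disk in a cell of comparable size in one of eight shifted \emph{nonatrees} and works bottom-up. In its dealings with larger disks, everything chosen inside a cell is represented by a single obstacle. We use the same trees and the same principle. For hitting sets, however, four new difficulties arise.

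\begin{enumerate}
\item The squares assigned to a cell are pierced by $O(1)$ locations, but these locations need not belong to $P$. A square through a fixed location can be hit near any of its four corners, so four staircases of points interact. We show that these squares split into five families, in each of which only two staircases matter (Section~\ref{sec:common}). We call such an instance a \emph{ladder}.
\item One update can hide a long piece of one staircase while leaving the other intact. The cost of that piece then depends on a threshold. We store it as a rounded step function of the threshold, and combine the pieces with bridges in the manner of Overmars and van Leeuwen~\cite{OvL} (Section~\ref{sec:ladder}).
\item One point can hit squares on many levels of the tree, so solving the levels separately may lose a factor of $\log N$. We therefore \emph{postpone} a square as long as one of its corners is \emph{exposed}, that is, as long as extending the square away from this corner gains no points. Once a point is no longer exposed, one of $O(1)$ \emph{blockers} can replace it in all larger squares. The blockers are our counterpart of the obstacles in~\cite{BNTW}. They let us charge each point of an optimal solution to at most four cells (Section~\ref{sec:static}).
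\item Every cell adds a small overhead. We solve a cell directly if its optimum is polylogarithmic, and the remaining cells are then few enough to pay for. This distinction between small and large optima follows~\cite{ACSXX,CH,CHSX}.
\end{enumerate}

Theorem~\ref{thm:real} combines our data structure with a recursion of large fan-out, as used by Bhore and Chan~\cite{BC}. Finally, Section~\ref{sec:lb} shows that the results do not extend to rectangles that are almost squares. We have not tried to optimize constants or exponents.

\section{Preliminaries}\label{sec:pre}

\paragraph{Dynamic Hitting Sets.}
Let $\opt=\opt(\mathcal S,P)$ be the minimum size of a subset of $P$ that meets every square of $\mathcal S$, with $\opt=\infty$ if there is none. Squares have positive side length. A data structure \emph{maintains an $\alpha$-approximate hitting set with update time $t$} if, after each update, it provides a number $\val$ with
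\[
\opt\le\val\le\alpha\cdot\opt,
\]
and, when $\val<\infty$, can list a hitting set of at most $\val$ points in $O((\val+1)\,t)$ time. We write $n\ge2$ for a known upper bound on the number of objects. Logarithms are binary.

Theorem~\ref{thm:grid} holds on a word RAM with $\Theta(\log N)$-bit words. Theorem~\ref{thm:real} uses the model customary for compressed quadtrees~\cite[Chapter~2]{HarPeled}. There, the level of a given size, the cell of a given level containing a point, and the smallest cell containing two cells or points are found in constant time. These operations go beyond the plain real RAM~\cite{dBCHR}. We need them only to build the trees and to assign objects to cells.

\paragraph{Range Queries.}
A \emph{query range} is a set of points or squares described by $O(1)$ inequalities, each bounding one of a fixed set of linear functions of their coordinates. A \emph{range query} counts the stored objects in a query range, or finds one that minimizes such a function. Dynamic range trees support range queries and updates deterministically in $(\log n)^{O(1)}$ worst-case time~\cite{WL}. Every set of objects below is stored in range trees and in sorted order along each of these functions. Repeated squares are allowed.

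\paragraph{Instances with a Small Optimum.}
We use the following known fact about nets.
\begin{quote}
For every finite set of points with positive integer weights and every $\eps>0$, there is a subset of $O(1/\eps)$ points that meets every square holding at least an $\eps$ fraction of the weight. Such a subset can be found deterministically in polynomial time.
\end{quote}
Indeed, squares in general position are pseudo-disks, for which such nets exist~\cite{PR}; a weighted point is treated as a cluster of nearby copies. To find a net, apply the approximation algorithm of~\cite{MR} to the polynomially many subsets cut out by such squares.

The next lemma runs the reweighting method of~\cite{Clarkson,BG} through range queries. Chan and He~\cite{CH} did this for set cover, with randomization.

\begin{lemma}\label{lem:small}
There is a constant $\gamma\ge1$ with the following property. Let $\mathcal S'$ and $P'$ be sets of stored squares and points, each a disjoint union of $O(1)$ query ranges. Given $K\ge1$, in $(K\log n)^{O(1)}$ time we can either compute a hitting set of size at most $\gamma\cdot\opt(\mathcal S',P')$, or correctly report that $\opt(\mathcal S',P')>K$.
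\end{lemma}
\begin{proof}
Assume that $\mathcal S'$ and $P'$ are nonempty. For $k=1,\dots,K$ in turn, we either find a hitting set of size at most $\gamma k$ and stop, or certify that the optimum exceeds $k$.

Fix $k$. We keep a list $\mathcal R$ of squares, initially empty. A point of $P'$ that lies in $i$ members of $\mathcal R$ has weight $2^i$, and $W$ is the total weight. The weight is constant on each face of the grid spanned by the sides of the squares in $\mathcal R$. Hence $O((|\mathcal R|+1)^2)$ range queries give the weight of any rectangle.

In one round, we use binary search to find $O(k)$ vertical and $O(k)$ horizontal lines such that every open slab they define has weight at most $W/(16k)$. These lines cut the plane into $O(k^2)$ faces of dimension at most two. Move the weight of each nonempty face to one of its points. A face that a square meets only partly lies in one of four slabs, so the weight of any square changes by at most $W/(4k)$. A net with $\eps=1/(4k)$ for the new weights is therefore a set $H\subseteq P'$ of at most $\gamma k$ points that meets every square of original weight at least $W/(2k)$.

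Whether a square misses $H$ depends only on the positions of its four sides among the coordinates of $H$. So $O(k^4)$ range queries find a square of $\mathcal S'$ that misses $H$, if there is one. If there is none, return $H$. Otherwise append this square to $\mathcal R$, which multiplies $W$ by at most $1+1/(2k)$.

If the optimum is at most $k$, then after $s$ unsuccessful rounds some optimal point has weight at least $2^{s/k}$. Thus $2^{s/k}\le n(1+1/(2k))^s$, which gives $s\le4k\log n$. We give up on $k$ when this bound is exceeded.
\end{proof}

\paragraph{Shifted Nonatrees.}
We recall the construction of~\cite{BNTW}, stated for squares. For a shift $\sigma\in\{0,\frac12\}^2$ and a level $i\in\mathbb Z$, the \emph{cells} are the sets $3^i\bigl(a+\sigma+[0,1)^2\bigr)$ with $a\in\mathbb Z^2$. Since $(a+\frac12)3^i=(3a+1+\frac12)3^{i-1}$ for every integer $a$, the cells with the same shift are nested. Keeping only the even or only the odd levels gives eight trees, in which every cell has $9\times9$ children.

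\begin{lemma}\label{lem:home}
Every square $Q$ lies in a cell of one of the eight trees whose children are smaller than $Q$. In particular, $Q$ contains a corner of one of these children.
\end{lemma}
\begin{proof}
Let the side length $s$ of $Q$ satisfy $3^{i-1}/2<s\le3^i/2$. On each axis, the two shifts together place the level-$i$ grid lines at the multiples of $3^i/2$, alternately. An interval $(x,x+s]$ contains at most one such multiple, so for one shift the interval $[x,x+s]$ lies within a cell. The children of the resulting cell have side length $3^{i-2}<s$.
\end{proof}

We fix one such cell by a deterministic rule and call it the \emph{home cell} of $Q$.

\section{Squares Between Two Staircases}\label{sec:ladder}

We begin with instances in which at most two corners of each square matter. For $p,z\in\R^2$, write $p\le z$ if $p_1\le z_1$ and $p_2\le z_2$.

\begin{definition}
A \emph{ladder} of slope $\lambda\in\{0,1\}$ consists of a set $E$ of squares and two disjoint point sets $X^1$ and $X^2$, its \emph{rails}. Each rail $X^j$ has its own coordinates, obtained by translating, reflecting, or swapping the axes, and each $Q\in E$ has a designated corner $z^j(Q)$. Let $\key(z)=z_1-\lambda z_2$. In the coordinates of the respective rails, we require that
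\begin{enumerate}
\item[(L1)] a point $p\in X^j$ lies in $Q$ if and only if $p\le z^j(Q)$; and
\item[(L2)] $\key(z^1(Q))=\key(z^2(Q))$. This common value is denoted by $\key(Q)$.
\end{enumerate}
\end{definition}

A ladder with a single rail is the case $X^2=\emptyset$ and $z^2=z^1$. For an interval $I$, let $\opt(I)$ be the number of rail points needed to hit the squares with key in $I$. This section proves the following.

\begin{lemma}\label{lem:ladder}
A ladder can be maintained under insertions and deletions of squares and points in $(\log n)^{O(1)}$ worst-case time. Within the same time, given an interval $I$, we can compute a number $\val(I)$ with $\opt(I)\le\val(I)\le O(\opt(I)+\log n)$. If it is finite, a solution with at most $\val(I)$ points can be listed in $(\val(I)+1)(\log n)^{O(1)}$ time.
\end{lemma}

\paragraph{Splitting and Bridging.}
Once the keys are compared, one coordinate decides containment. For both slopes,
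\begin{align}
\text{if } \key(p)\le\key(z), &\text{ then } p\le z\iff p_2\le z_2;\label{eq:left}\\
\text{if } \key(p)>\key(z), &\text{ then } p\le z\iff p_1\le z_1.\label{eq:right}
\end{align}
Both statements follow by substituting $p_1=\key(p)+\lambda p_2$ and $z_1=\key(z)+\lambda z_2$. For $\lambda=0$, both sides of the equivalence in~\eqref{eq:right} are false.

\begin{lemma}\label{lem:split}
Let a set $H$ of rail points hit $F\subseteq E$, and let $\kappa\in\R$. The squares of $F$ with key at most $\kappa$, and those with key greater than $\kappa$, are hit by two subsets of $H$ of total size at most $|H|+4$.
\end{lemma}
\begin{proof}
Split $H$ by key at $\kappa$. For each rail, add to the first part a point of the second part with the smallest first coordinate. Likewise, add to the second part a point of the original first part with the smallest second coordinate. Now apply~\eqref{eq:right} and~\eqref{eq:left}.
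\end{proof}

\begin{lemma}\label{lem:bridge}
Let $X'$ and $X''$ be subsets of one rail, with all keys in $X'$ smaller than all keys in $X''$. There is a \emph{bridge} $\kappa\in\R\cup\{\pm\infty\}$ such that
\begin{enumerate}
\item[(i)] the squares with key $<\kappa$ that meet $X''$, if any, share a point of $X'$; and
\item[(ii)] the squares with key $\ge\kappa$ that meet $X'$, if any, share a point of $X''$.
\end{enumerate}
If $X'$ and $X''$ are query ranges, then $O(1)$ range queries determine $\kappa$.
\end{lemma}
\begin{proof}
The minimal points of $X'\cup X''$ under $\le$ form a staircase. Along it, the first coordinate and the key increase, and the second coordinate decreases. So the points of $X'$ precede those of $X''$. Let $x'$ be the last staircase point in $X'$ and $x''$ the first in $X''$, and set $\kappa=x''_1-\lambda x'_2$. If $x''$ does not exist, set $\kappa=\infty$. If $x''$ exists but $x'$ does not, set $\kappa=-\infty$. Let $z$ denote the corner of a square $Q$ for this rail.

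For (i), suppose that $\key(z)<\kappa$ and $q\le z$ with $q\in X''$. Take a staircase point $m\le q$. If $m\in X'$, then $q_2\ge m_2\ge x'_2$, and so $x'\le q\le z$ by~\eqref{eq:left}. If $m\in X''$, then $z_1\ge x''_1>x'_1$, and $\key(z)<\kappa$ forces $\lambda z_2>\lambda x'_2$. Again $x'\le z$.

For (ii), suppose that $\key(z)\ge\kappa$ and $q\le z$ with $q\in X'$. Take a staircase point $m\le q$. If $m\in X''$, then $q_1\ge m_1\ge x''_1$, and so $x''\le q\le z$ by~\eqref{eq:right}. If $m\in X'$, then $z_2\ge x'_2>x''_2$ and $z_1=\key(z)+\lambda z_2\ge\kappa+\lambda x'_2=x''_1$. Again $x''\le z$.

By~\eqref{eq:right}, $x'_2$ is the smallest second coordinate among the points of $X'$ whose first coordinate is below all first coordinates in $X''$. By~\eqref{eq:left}, the symmetric statement holds for $x''_1$. Both are found by range queries.
\end{proof}

\paragraph{Tasks.}
Store the distinct keys of all squares and points in the leaves of an AVL tree. For a node $v$, let $E_v$ and $X^j_v$ be the squares and points whose keys lie below $v$. An internal node $w$ with left child $w'$ and right child $w''$ has two bridges, one for each pair $(X^j_{w'},X^j_{w''})$. A bridge $\kappa$ \emph{cuts} a node $v$ if there are both a key $<\kappa$ and a key $\ge\kappa$ below $v$. The nodes cut by one bridge form a path.

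A \emph{mode} $\mu$ declares each rail $j$ to be either \emph{open}, or \emph{closed} with a \emph{filter} $z^j_k(Q)<c$, where $k\in\{1,2\}$ and $c\in\R\cup\{\infty\}$. Let $v$ be $w$ or a descendant of $w$. The \emph{task} $(w,v,\mu)$ is to hit all squares of $E_v$ that pass the filters, using points of $X^j_w$ on open rails $j$ only. Its optimum is $\opt(w,v,\mu)$. Lemma~\ref{lem:small} applies to every task. If both rails are closed, the optimum is $0$ or $\infty$, and one range query decides which.

\begin{lemma}\label{lem:descent}
Let $v$ be a proper descendant of $w$ that is cut by neither bridge of $w$, and let $u$ be the child of $w$ whose subtree contains $v$. Given a mode $\mu$, with $O(1)$ range queries we can close some open rails, choosing at most one point for each, such that the resulting mode $\mu'$ has two properties:
\begin{enumerate}
\item[(i)] $\opt(u,v,\mu')\le\opt(w,v,\mu)$; and
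\item[(ii)] the chosen points extend every solution of $(u,v,\mu')$ to a solution of $(w,v,\mu)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Treat each open rail $j$ in turn, and let $\kappa$ be its bridge at $w$. Suppose first that $u=w'$.

If all keys below $v$ are smaller than $\kappa$, leave the rail open. By Lemma~\ref{lem:bridge}(i), in any solution the points of $X^j_{w''}$ can be replaced by at most one point of $X^j_{w'}$.

Otherwise, all keys below $v$ are at least $\kappa$. Let $y$ be a point of $X^j_{w''}$ with the smallest first coordinate. By~\eqref{eq:right}, a square $Q\in E_v$ contains $y$ exactly when $z^j_1(Q)\ge y_1$, and it does so whenever it meets $X^j_{w''}$. By Lemma~\ref{lem:bridge}(ii), it also does so whenever it meets $X^j_{w'}$. Choose $y$ and close the rail with the filter $z^j_1(Q)<y_1$. The squares that fail the filter contain $y$, and those that pass it are disjoint from $X^j_w$. If $y$ does not exist, no square of $E_v$ meets $X^j_w$, and we use $c=\infty$.

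The case $u=w''$ is analogous. The rail stays open if all keys below $v$ are at least $\kappa$. Otherwise we choose $y\in X^j_{w'}$ with the smallest second coordinate and, using~\eqref{eq:left}, the filter $z^j_2(Q)<y_2$.
\end{proof}

\paragraph{Tables and Lookups.}
Call a pair $(w,v)$ \emph{tabulated} if $v=w$ or a bridge of $w$ cuts $v$. There are $O(\log n)$ such pairs for each $w$. Let $\eps=1/\lceil\log n\rceil$ and $\rho_h=\gamma(1+\eps)^{2h+1}$. The tree has height $O(\log n)$, so $\rho_h=O(1)$ for all heights $h$ that occur. We maintain the following invariant.
\begin{quote}
For every tabulated pair $(w,v)$, where $v$ has height $h$, and every mode $\mu$ with an open rail, a table at $w$ provides a value of at most $\rho_h\cdot\opt(w,v,\mu)$. A finite value comes with a description of a solution of at most that size.
\end{quote}
To \emph{look up} an arbitrary task $(w,v,\mu)$, apply Lemma~\ref{lem:descent} until the pair is tabulated or both rails are closed. At most two points are chosen on the way, since each rail is closed at most once. So a lookup describes a solution and returns a value of at most
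\begin{equation}\label{eq:lookup}
\rho_h\cdot\opt(w,v,\mu)+2.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:ladder}]
We first show how to build the tables of $w$ from those of its descendants. We handle the tabulated pairs $(w,v)$ in order of increasing height $h$ of $v$.

\smallskip\noindent\emph{One mode.}
For a given mode $\mu$, we compute a value $f(\mu)$ as follows. Run Lemma~\ref{lem:small} on $(w,v,\mu)$ with $K=8/\eps$. If it returns a solution, let $f(\mu)$ be its size. Otherwise the optimum $o=\opt(w,v,\mu)$ exceeds $8/\eps$.

If $v$ is a leaf, all squares of $E_v$ have the same key, so on each rail their corners are totally ordered by $\le$. One point per rail then hits everything that the rail can hit. Hence $o=\infty$, and we set $f(\mu)=\infty$.

If $v$ has children $v'$ and $v''$, let $f(\mu)$ be the sum of the lookups for $(w,v',\mu)$ and $(w,v'',\mu)$. The solution is described by pointers to the table entries used and by the at most four chosen points. By~\eqref{eq:lookup} and Lemma~\ref{lem:split},
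\[
f(\mu)\le\rho_{h-1}(o+4)+4\le\rho_{h-1}(o+8)\le(1+\eps)\rho_{h-1}\,o.
\]
In every case we have
\begin{equation}\label{eq:f}
f(\mu)\le\frac{\rho_h}{1+\eps}\cdot\opt(w,v,\mu).
\end{equation}
For the mode with two open rails, we store $f(\mu)$.

\smallskip\noindent\emph{All filters at once.}
Fix the closed rail $j$ and the coordinate $k$, and let $\mu_c$ be the mode with filter $z^j_k(Q)<c$. Let $c_0<\dots<c_{s-1}$ be the distinct values $z^j_k(Q)$ for $Q\in E$, and let $c_s=\infty$. No square passes the filter $c_0$, so $f(\mu_{c_0})=0$. Let $M$ consist of $0$ and the powers $1,(1+\eps),(1+\eps)^2,\dots$, up to the first one that is at least $\rho_hn$. Then $|M|=O(\log^2n)$.

For each $m\in M$, binary search finds an index $i=i(m)$ such that $f(\mu_{c_i})\le m$, and either $i=s$ or $f(\mu_{c_{i+1}})>m$. This does not require $f$ to be monotone. We store $c_{i(m)}$ and the corresponding solution. For an arbitrary $c$, the table returns the smallest $m$ with $c\le c_{i(m)}$, or $\infty$ if there is none. A finite answer is valid, because a solution for one threshold is a solution for every smaller threshold.

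Suppose that the answer is not $0$, and let $m'$ be its predecessor in $M\cup\{\infty\}$. Then $c>c_{i(m')}$. Hence $i(m')<s$, and every square that passes the filter $c_{i(m')+1}$ also passes the filter $c$. By~\eqref{eq:f},
\[
m'<f(\mu_{c_{i(m')+1}})\le\frac{\rho_h}{1+\eps}\cdot\opt(w,v,\mu_c).
\]
In particular, the optimum is at least $1$. A finite answer is at most $\max\{1,(1+\eps)m'\}$, and thus at most $\rho_h\cdot\opt(w,v,\mu_c)$. If the answer is $\infty$, then $m'\ge\rho_hn$, so the optimum exceeds $n$ and is infinite. This establishes the invariant at $w$ in $(\log n)^{O(1)}$ time.

\smallskip\noindent\emph{Updates and queries.}
The invariant at $w$ concerns only the subtree of $w$ and the objects below it. An update, including its rotations, changes $O(\log n)$ subtrees. We rebuild the tables at their roots bottom-up.

For a query, partition the keys in $I$ into $O(\log n)$ subtrees $v$. Add up the lookups for $(\mathrm{root},v,\mu)$ with both rails open. By~\eqref{eq:lookup} and repeated use of Lemma~\ref{lem:split}, the sum is $O(\opt(I)+\log n)$. To list the solution, follow the pointers. This recursion has depth $O(\log n)$, and each of its branching steps has a positive optimum and hence an output point below it. The listing time follows.
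\end{proof}

\section{Squares Through a Common Point}\label{sec:common}

Next, let all squares contain a fixed location $g$, which we take as the origin. Split $P$ by quadrant into $P_\NE$, $P_\NW$, $P_\SW$, and $P_\SE$. Quadrants are half-open like cells: the line $x=0$ belongs to the right side, and the line $y=0$ to the upper side.

A square is described by its \emph{extents} $(t,r,b,\ell)$, the distances from $g$ to its top, right, bottom, and left sides. They satisfy
\begin{equation}\label{eq:square}
t+b=r+\ell.
\end{equation}
A point has two \emph{offsets}, its distances from the axes. For example, $p\in P_\NE$ has offsets $p_t$ and $p_r$, and it lies in the square if and only if $p_t\le t$ and $p_r\le r$.

Any two quadrants form a ladder with these squares. For adjacent quadrants, the slope is $0$ and the key is the extent they share; for example, $P_\NE$ and $P_\NW$ use the coordinates $(t,r)$ and $(t,\ell)$. For opposite quadrants, the slope is $1$. The rails $P_\NE$ and $P_\SW$ use the coordinates $(r,t)$ and $(b,\ell)$, and the key is $\tau=r-t=b-\ell$ by~\eqref{eq:square}. The other diagonal is symmetric.

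A \emph{zone} is one of these six ladders together with an interval of keys. A square is \emph{in} the zone if its key lies in the interval. The zones below correspond to chains of edges in the $L_\infty$ Voronoi diagram of $P$.

\begin{lemma}\label{lem:zones}
In $(\log n)^{O(1)}$ time, we can compute five zones with the following properties, and decide whether some square is in none of them.
\begin{enumerate}
\item[(a)] Every square that meets $P$ is in at least one zone.
\item[(b)] Each zone has at most four \emph{guards}, which are points on its rails. Every square in the zone that contains a point of $P$ off the rails also contains a guard.
\end{enumerate}
\end{lemma}
\begin{proof}
Add to each quadrant a dummy point whose offsets exceed all extents. It lies in no square. A \emph{frame} is any vector $(t,r,b,\ell)\in\R^4$ that satisfies~\eqref{eq:square}. A point \emph{touches} a frame if its two offsets are at most the corresponding entries, and \emph{pierces} it if both inequalities are strict. A set touches or pierces a frame if one of its points does.

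\smallskip\noindent\emph{Two unpierced frames.}
For $\tau\in\R$, define a frame $e(\tau)$ by
\[
t(\tau)=\min_{p\in P_\NE}\max\{p_t,\,p_r-\tau\},\qquad
\ell(\tau)=\min_{p\in P_\SW}\max\{p_\ell,\,p_b-\tau\},
\]
$r(\tau)=t(\tau)+\tau$, and $b(\tau)=\ell(\tau)+\tau$. Both $P_\NE$ and $P_\SW$ touch $e(\tau)$, and neither pierces it. All four functions are continuous. The functions $t$ and $\ell$ are nonincreasing and unbounded as $\tau\to-\infty$, while $r$ and $b$ are nondecreasing and unbounded as $\tau\to\infty$. Hence there are $\tau_1\in\R\cup\{\infty\}$ and $\tau_2\in\R\cup\{-\infty\}$ such that $P_\NW$ pierces $e(\tau)$ exactly for $\tau<\tau_1$, and $P_\SE$ pierces it exactly for $\tau>\tau_2$.

We claim that $\tau_1\le\tau_2$ holds either for this construction or for its mirror image, which uses the other diagonal. Otherwise, some frame $e$ is pierced by $P_\NW$ and $P_\SE$ but not by $P_\NE$ or $P_\SW$, and some frame $e'$ has the opposite pattern. The difference $\xi=e'-e$ satisfies~\eqref{eq:square}, and the four quadrants give
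\[
(\xi_t>0\text{ or }\xi_r>0),\quad(\xi_b>0\text{ or }\xi_\ell>0),\quad(\xi_t<0\text{ or }\xi_\ell<0),\quad(\xi_b<0\text{ or }\xi_r<0).
\]
If $\xi_r>0$, we get in turn $\xi_b<0$, $\xi_\ell>0$, and $\xi_t<0$. If $\xi_t>0$, we get in turn $\xi_\ell<0$, $\xi_b>0$, and $\xi_r<0$. Both cases contradict~\eqref{eq:square}.

So assume that $\tau_1\le\tau_2$, in which case both are finite. Write $e_i=e(\tau_i)=(t_i,r_i,b_i,\ell_i)$. No point pierces $e_1$ or $e_2$. By continuity, $P_\NW$ touches $e_1$ and $P_\SE$ touches $e_2$. Fix one touching point for $e_1$ in each of $P_\NE,P_\NW,P_\SW$, and one for $e_2$ in each of $P_\NE,P_\SE,P_\SW$.

\smallskip\noindent\emph{The zones.}
We take the following five zones. The guards of a zone are the fixed points on its rails, excluding dummies, that belong to the frames in the last row.
\begin{center}
\begin{tabular}{lccccc}
\toprule
Rails & $\NE,\NW$ & $\NW,\SW$ & $\SW,\SE$ & $\SE,\NE$ & $\NE,\SW$\\
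Keys & $t\ge t_1$ & $\ell\ge\ell_1$ & $b\ge b_2$ & $r\ge r_2$ & $\tau_1\le\tau\le\tau_2$\\
Frames & $e_1$ & $e_1$ & $e_2$ & $e_2$ & $e_1,e_2$\\
\bottomrule
\end{tabular}
\end{center}
For (a), consider a square in no zone, and suppose that its key $\tau$ is smaller than $\tau_1$. It has $t<t_1$ and $\ell<\ell_1$, and hence $r=t+\tau<r_1$ and $b=\ell+\tau<b_1$. Any point in this square would pierce $e_1$, so the square is empty. The case $\tau>\tau_2$ is symmetric.

For (b), consider a square in the first zone that contains no guard. Since $t\ge t_1$, it must have $r<r_1$ and $\ell<\ell_1$. By~\eqref{eq:square}, also $b<b_1$. A point of $P_\SW\cup P_\SE$ in this square would pierce $e_1$, so there is none. The next three zones are symmetric.

Now consider a square in the last zone that contains no guard. If $t\ge t_1$, then $r=t+\tau\ge r_1$, and the square contains the fixed point of $P_\NE$ that touches $e_1$. So $t<t_1$, and likewise $\ell<\ell_1$. A point of $P_\NW$ in this square would pierce $e_1$. The same argument with $e_2$ excludes $P_\SE$.

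\smallskip\noindent\emph{Computation.}
With $\min\emptyset=\infty$, define the nonincreasing functions
\begin{gather*}
\varphi(h)=\min\{p_r:p\in P_\NE,\ p_t\le h\}-h,\qquad
\psi(h)=\min\{p_b:p\in P_\SW,\ p_\ell\le h\}-h,\\
\chi(h)=\min\{p_\ell:p\in P_\NW,\ p_t\le h\}.
\end{gather*}
We have $t(\tau)>h$ exactly when $\tau<\varphi(h)$, and $\ell(\tau)>h$ exactly when $\tau<\psi(h)$. Therefore $\tau_1$ is the maximum of $\min\{\varphi(h),\psi(\chi(h))\}$ over $h\in\{p_t:p\in P_\NW\}$. The first term is nonincreasing in $h$ and the second is nondecreasing. So binary search finds $\tau_1$ with $O(\log n)$ range queries, and $\tau_2$ is symmetric. Each frame $e_i$ takes $O(1)$ further queries, by splitting the points according to whether their key exceeds $\tau_i$. The squares in no zone form two query ranges.
\end{proof}

\section{Squares of Arbitrary Sizes in the Plane}\label{sec:general}

We now combine ladders across a tree of cells. Section~\ref{sec:static} describes the solution and bounds its size. Section~\ref{sec:dynamic} maintains it and proves Theorem~\ref{thm:grid}, and Section~\ref{sec:real} proves Theorem~\ref{thm:real}. To serve both theorems, we allow slightly more general trees than nonatrees.

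A \emph{hierarchy} is a rooted tree of half-open squares, called cells. Each cell is a leaf, or has the $81$ cells of its $9\times9$ subdivision as children, or has a single child properly contained in it. The \emph{anchors} of a cell are the corners of its children. A cell has $O(1)$ anchors, and
\begin{equation}\label{eq:quadrant}
\text{for every anchor $g$ of a cell $C$, each child of $C$ lies in a single quadrant of $g$.}
\end{equation}
We assume that each square $Q$ comes \emph{attached} to a pair $(C,g)$, where $g$ is an anchor of $C$ and $g\in Q\subseteq C$. Let $\Delta$ be the number of levels of the hierarchy.

\subsection{A Static Hierarchical Solution}\label{sec:static}

For a cell $C$, let $P_C=P\cap C$, and let $\mathcal S_C$ be the set of squares attached to $C$ or its descendants. For a direction $d\in\{\NE,\NW,\SW,\SE\}$, write $p\le_dz$ if $p\le z$ in coordinates that increase towards $d$. Let $z_d(Q)$ be the corner of $Q$ in direction $d$.

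\paragraph{The Ladders of a Cell.}
For each anchor $g$ of $C$, the squares attached to $(C,g)$ and the points of $P_C$ define the six ladders of Section~\ref{sec:common}.

In addition, $C$ has a \emph{corner ladder} $L_d(C)$ for each direction $d$. It has slope $0$ and the single rail $P_C$, with coordinates that increase towards $d$. For each $Q\in\mathcal S_C$, it contains the \emph{extension} of $Q$: the square with the same $d$-corner as $Q$ and the same side length as $C$. The extension contains $Q$, and a point $p\in P_C$ lies in it exactly when $p\le_dz_d(Q)$.

\paragraph{Exposed Corners and Blockers.}
Fix a triple $(C,g,d)$, where $g$ is an anchor of $C$. A location $z$ in the closed $d$-quadrant of $g$ is \emph{exposed} if every $p\in P_C$ with $p\le_dz$ lies in the (half-open) $d$-quadrant of $g$.

\begin{lemma}\label{lem:blockers}
In coordinates that increase towards $d$, the exposed locations are those with $z_1<\theta_1$ and $z_2<\theta_2$, for some $\theta_1,\theta_2\in\R\cup\{\pm\infty\}$ computable by $O(1)$ range queries. Moreover:
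\begin{enumerate}
\item[(a)] There are at most three \emph{blockers} in $P_C$ such that every non-exposed location $z$ has a blocker $q\le_dz$.
\item[(b)] There are at most two \emph{junctions}, which are points of $P_C$ in the $d$-quadrant, with the following property. If $z$ is not exposed, and $p\le_dz$ for an exposed point $p\in P_C$ in the $d$-quadrant, then $q\le_dz$ for some junction $q$.
\end{enumerate}
\end{lemma}
\begin{proof}
In each of the two adjacent quadrants, one of the inequalities $p_i\le z_i$ holds for all points. The blocker of that quadrant is a point of $P_C$ in it that minimizes the other coordinate, and this minimum is the corresponding $\theta$. If the opposite quadrant meets $P_C$, any point of $P_C$ in it is a blocker, and nothing is exposed. This gives $\theta_1,\theta_2$, and (a).

Among the exposed points of $P_C$ in the $d$-quadrant, take as junctions one with the smallest first and one with the smallest second coordinate. Suppose that $z_1\ge\theta_1$ in (b). The second junction $q$ has $q_1<\theta_1\le z_1$ and $q_2\le p_2\le z_2$. The case $z_2\ge\theta_2$ is symmetric.
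\end{proof}

\paragraph{Trimming.}
We want to postpone the squares with an exposed corner, but Lemma~\ref{lem:ladder} handles only intervals of keys. The next lemma shows that these squares form an interval, up to two extra points. We apply it to a rail of direction $d$ that is either the $d$-quadrant of $g$ in $P_C$, or the rail $P_U$ of $L_d(U)$ for a child $U$ of $C$ in that quadrant. A square of the ladder is \emph{exposed} if its $d$-corner is.

\begin{lemma}\label{lem:trim}
Let $Q'$ and $Q''$ be exposed squares of the ladder with the smallest and the largest key, and suppose that they contain points $a'$ and $a''$ of the rail. Then every square with key in $[\key(Q'),\key(Q'')]$ is exposed or contains $a'$ or $a''$.
\end{lemma}
\begin{proof}
Let $z,z',z''$ be the corners of such a square and of $Q',Q''$. We use the coordinates of the rail, in which exposure still has the form $z_1<\theta_1$ and $z_2<\theta_2$. If $z_2\ge\theta_2>z'_2$, then $z'\le z$ by~\eqref{eq:left}, and so $a'\le z$. If $z_1\ge\theta_1>z''_1$, then $\key(z)\le\key(z'')$ forces $\lambda z_2>\lambda z''_2$. Hence $a''\le z''\le z$.
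\end{proof}

To \emph{trim} the rail, we find $Q',Q'',a',a''$ by range queries, add $a'$ and $a''$ to the solution, and \emph{remove} the interval $[\key(Q'),\key(Q'')]$. Nothing is removed if no square is exposed.

If $Q'$ or $Q''$ contains no point of the rail, we declare the instance infeasible. This is correct. In the ladder of an anchor, all points in an exposed square lie on this rail. In $L_d(U)$, all points in the original square lie on the rail and in its extension.

\paragraph{The Solution.}
Set $K=\Delta^2\lceil\log n\rceil$. A cell $C$ is \emph{light} if Lemma~\ref{lem:small} returns a solution for $(\mathcal S_C,P_C)$. Otherwise it is \emph{heavy}, and then $\opt(\mathcal S_C,P_C)>K$. Leaves have no squares and are light. Let $T$ be the set of heavy cells all of whose ancestors are heavy.

If the root is light, we use its solution. Otherwise we take the union of the following sets. To \emph{solve} an interval means to take the solution given by Lemma~\ref{lem:ladder}.
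\begin{enumerate}
\item\label{st:light} For each light child of a cell in $T$, take its solution.
\item\label{st:anchor} For each $C\in T$ and each anchor $g$ of $C$, compute the five zones for the squares attached to $(C,g)$ and the points $P_C$. Declare infeasibility if some square is in no zone. For each zone, trim both rails, and solve the at most three intervals that remain of the zone.
\item\label{st:corner} For each $C\in T$, each child $U$ of $C$, and each direction $d$, let $g$ be the corner of $U$ whose $d$-quadrant contains $U$. Trim $L_d(U)$ with respect to $(C,g,d)$, and solve the at most two remaining intervals.
\item\label{st:root} For each direction $d$, solve the entire corner ladder $L_d$ of the root.
\end{enumerate}
The \emph{value} of the solution is the sum of all set sizes and query values in these steps. It is $\infty$ if infeasibility is declared. In Step~\ref{st:corner}, we will use the following immediate fact:
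\begin{equation}\label{eq:box}
\text{if $z\in U$, and $p\le_dz$ lies in the $d$-quadrant of $g$, then $p\in U$.}
\end{equation}

\begin{lemma}\label{lem:feasible}
If the value is finite, the solution hits every square.
\end{lemma}
\begin{proof}
Assume that the root is heavy and that a square $Q$ is missed. By Step~\ref{st:light}, $Q$ is attached to a pair $(C_0,g_0)$ with $C_0\in T$. Call $Q$ \emph{pending at a cell $C$ in direction $d$} if $Q\in\mathcal S_C$ and every $p\in P_C$ with $p\le_dz_d(Q)$ lies in $Q$.

The square $Q$ is in a zone of $(C_0,g_0)$, and its key must have been removed in Step~\ref{st:anchor}. By Lemma~\ref{lem:trim}, $z_d(Q)$ is exposed for $(C_0,g_0,d)$ for some $d$. Every $p\in P_{C_0}$ with $p\le_dz_d(Q)$ thus lies in the $d$-quadrant of $g_0$, and hence in $Q$. So $Q$ is pending at $C_0$.

Suppose that $Q$ is pending at $U\in T$ in direction $d$. Any point of $P_U$ in the extension of $Q$ lies in $Q$ itself, so no such point was chosen. By Step~\ref{st:root}, $U$ is not the root. Let $C$ be its parent. By Step~\ref{st:corner} and Lemma~\ref{lem:trim}, $z_d(Q)$ is exposed for the triple $(C,g,d)$ used there. By~\eqref{eq:box}, every $p\in P_C$ with $p\le_dz_d(Q)$ lies in $U$, and hence in $Q$. So $Q$ is pending at $C$. Repeating this step, we find that $Q$ is pending at the root, a contradiction.
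\end{proof}

\paragraph{Charging to the Optimum.}
It remains to show that the levels do not pay for the same point many times.

\begin{lemma}\label{lem:cost}
If $\opt<\infty$, the value is $O(\opt)$, and $|T|\le\Delta\cdot\opt/K$.
\end{lemma}
\begin{proof}
Infeasibility is declared only if some square is empty, so this does not happen. If the root is light, we are done by Lemma~\ref{lem:small}. Otherwise, let $H^*$ be an optimal solution, so that $|H^*|>K$. The cells of $T$ with no child in $T$ are pairwise disjoint, and each contains more than $K$ points of $H^*$. Hence $|T|\le\Delta|H^*|/K$.

The light cells in Step~\ref{st:light} are also pairwise disjoint, so this step costs at most $\gamma|H^*|$. Step~\ref{st:root} costs $O(|H^*|+\log n)=O(|H^*|)$.

Let $J$ be the set of blockers of all triples $(C,g,d)$ with $C\in T$. Then $|J|=O(|T|)$. Call a point $p\in H^*$ \emph{$d$-blocked at $C\in T$} if $p\in C$ and, for some anchor $g$ of $C$, the point $p$ lies in the $d$-quadrant of $g$ and is not exposed for $(C,g,d)$. For each direction $d$, \emph{charge} $p$ to the lowest cell at which it is $d$-blocked, if there is one. Let $H_C$ be the set of points charged to $C$. Then $\sum_{C\in T}|H_C|\le4|H^*|$.

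We claim that every interval $I$ solved at $C$ in Step~\ref{st:anchor} or~\ref{st:corner} satisfies
\begin{equation}\label{eq:claim}
\opt(I)\le|H_C|+|J\cap C|+8.
\end{equation}
We show that its squares are hit by rail points that belong to $H_C$, belong to $J\cap C$, are guards of the zone, or are junctions of the at most two triples involved.

Take a square of the ladder with key in $I$. It is an input square $Q$ or the extension of one. Let $p\in H^*\cap Q$. In Step~\ref{st:anchor}, if $p$ is on neither rail, then $Q$ contains a guard by Lemma~\ref{lem:zones}(b). In Step~\ref{st:corner}, $p$ is always on the rail. So assume that $p$ is on a rail, let $(C,g,d)$ be the triple with which this rail was trimmed, and let $z=z_d(Q)$. We have $p\le_dz$. Moreover, $z$ is not exposed, because trimming removed the keys of all exposed squares. There are three cases.
\begin{enumerate}
\item[(i)] The point $p$ is exposed. By Lemma~\ref{lem:blockers}(b), some junction satisfies $q\le_dz$. It lies in the $d$-quadrant of $g$, and so it is on the rail; in Step~\ref{st:corner} this follows from~\eqref{eq:box}.
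\item[(ii)] The point $p$ belongs to $H_C$. Then we use $p$ itself.
\item[(iii)] The point $p$ is not exposed and does not belong to $H_C$. Then $p$ is $d$-blocked at $C$, and so it is also $d$-blocked at a proper descendant $C'\in T$. By Lemma~\ref{lem:blockers}(a), some $q\in J\cap C'$ satisfies $q\le_dp\le_dz$. The points $p$ and $q$ lie in the same child of $C$. In Step~\ref{st:anchor}, this child lies in the $d$-quadrant of $g$ by~\eqref{eq:quadrant}. In Step~\ref{st:corner}, it is $U$. Either way, $q$ is on the rail.
\end{enumerate}
In all three cases, (L1) shows that the point found lies in the square. This proves~\eqref{eq:claim}.

Each cell solves $O(1)$ intervals and adds $O(1)$ points by trimming. Each point of $J$ lies in at most $\Delta$ cells. By Lemma~\ref{lem:ladder} and~\eqref{eq:claim}, Steps~\ref{st:anchor} and~\ref{st:corner} cost
\[
\sum_{C\in T}O\bigl(|H_C|+|J\cap C|+\log n\bigr)=O\bigl(|H^*|+(\Delta+\log n)\,|T|\bigr).
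\]
This is $O(|H^*|)$, since $|T|\le\Delta|H^*|/K$ and $K=\Delta^2\lceil\log n\rceil$.
\end{proof}

\subsection{Dynamic Maintenance}\label{sec:dynamic}

\begin{lemma}\label{lem:hierarchy}
Fix a hierarchy with $\Delta$ levels. For a fully dynamic set of at most $n$ points and attached squares, an $O(1)$-approximate hitting set can be maintained with worst-case update time $(\Delta\log n)^{O(1)}$.
\end{lemma}
\begin{proof}
We store only the cells $C$ for which $\mathcal S_C$ or $P_C$ is nonempty. Each keeps its range trees, its $O(1)$ ladders, and a number $\val(C)$. If $C$ is light, $\val(C)$ is the size of its solution. If $C$ is heavy, $\val(C)$ is the cost of Steps~\ref{st:anchor} and~\ref{st:corner} at $C$ plus the sum of $\val(U)$ over its children $U$. The value of the whole solution is the number at the root, plus the cost of Step~\ref{st:root} if the root is heavy. By Lemmata~\ref{lem:feasible} and~\ref{lem:cost}, it lies between $\opt$ and $O(\opt)$.

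Everything stored at $C$ depends only on $\mathcal S_C$ and $P_C$. An update changes these sets only along one path from the root, and we process that path bottom-up. At each cell we update $O(1)$ ladders and range trees, rerun Lemma~\ref{lem:small}, and recompute $\val(C)$. The last step needs $O(1)$ zone computations, trimmings, and interval queries. The total time is $(\Delta\log n)^{O(1)}$.

To list the solution, traverse $T$ and list the sets in Steps~\ref{st:light}--\ref{st:root}. Since $|T|\le\opt$, this takes $(\val+1)(\Delta\log n)^{O(1)}$ time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:grid}]
In each of the eight trees, take as the root the cell containing the origin on the lowest level $i$ with $3^i>2N$. It contains $[0,N]^2$. All side lengths are between $1$ and $N$, so every home cell lies in one of these eight subtrees, on a level $\ge1$. Discarding the levels below $-1$ leaves eight hierarchies with $\Delta=O(\log N)$.

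By Lemma~\ref{lem:home}, each square can be attached to its home cell. We insert every point into all eight hierarchies. There are $n=O(N^3)$ possible objects, so Lemma~\ref{lem:hierarchy} gives update time $(\log N)^{O(1)}$. Each of the eight instances has optimum at most $\opt$, and the union of their solutions hits all squares.
\end{proof}

In the setting of Khan et al.~\cite{KLRSW}, where only the squares change, periodic rebuilding makes the solution explicit.

\begin{corollary}\label{cor:explicit}
In Theorem~\ref{thm:grid}, suppose that $P$ is fixed and every square meets $P$. Then an explicit $O(1)$-approximate hitting set can be maintained with $O(1)$ amortized changes and $(\log N)^{O(1)}$ amortized time per update.
\end{corollary}
\begin{proof}
Let $\alpha$ be the ratio in Theorem~\ref{thm:grid}. Start a phase by listing a solution, and let $v$ and $o$ be the value and the optimum at that time. The phase lasts $\max\{1,\lceil v/(2\alpha)\rceil\}$ updates. For each inserted square, add one of its points.

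An update changes the optimum by at most one. So before the last update of the phase, the optimum is at least $o/2$ and the solution has at most $\alpha o+o/2$ points. The sizes of the old and the new solution at the end of the phase are both linear in its length.
\end{proof}

\subsection{Unbounded Coordinates}\label{sec:real}

For real coordinates, even a compressed tree can have linear depth. We cut it into layers of small hierarchies. The decomposition is the usual one into cells with one hole~\cite{AMNSW}, with a large fan-out as in~\cite{BC}.

\begin{proof}[Proof of Theorem~\ref{thm:real}]
As before, it suffices to treat one of the eight trees, rooted at a cell that contains the bounding box and all home cells. Consider an instance with $m$ objects. If $m\le\beta$, we rebuild it after each update and solve it by Lemma~\ref{lem:small} with $K=\beta$. Assume now that $m>\beta$.

\smallskip\noindent\emph{One layer.}
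Call an object \emph{below} a cell if the cell contains it, in the case of a point, or contains its home cell, in the case of a square. Build the compressed tree of the points and home cells~\cite[Chapter~2]{HarPeled}. Going bottom-up, mark a cell if more than $m/\beta$ objects are below it but not below a marked descendant. This marks fewer than $\beta$ cells. Also mark the root and all lowest common ancestors of marked cells, for a total of $O(\beta)$.

Give every marked cell its $81$ children. If an unmarked child $U$ contains marked cells, it contains a unique maximal one, $U'$, which becomes its single child. The other unmarked children are leaves. The result is a hierarchy with $O(\beta)$ cells. Its \emph{faces} are the leaves and the sets $U\setminus U'$, and they partition the root cell.

Every square $Q$, including one inserted later, can be attached to the hierarchy or lies in a face. To see this, let $C$ be the lowest cell of the hierarchy that contains the home cell of $Q$.
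\begin{itemize}
\item If $C$ is marked, it is the home cell, and Lemma~\ref{lem:home} attaches $Q$ to it.
\item If $C$ is a leaf, then $Q$ lies in the face $C$.
\item If $C$ has a single child $U'$ and $Q$ misses $U'$, then $Q$ lies in the face $C\setminus U'$.
\item If $C$ has a single child $U'$ and $Q$ meets $U'$, then the home cell properly contains $U'$. So $Q$ is larger than $U'$ and contains one of its corners, and we attach $Q$ to $C$.
\end{itemize}
We apply Lemma~\ref{lem:hierarchy} to the attached squares and all points of the instance. For each face, we recurse on the unattached squares and the points that lie in it. By the marking rule, each face receives at most $m/\beta$ objects.

\smallskip\noindent\emph{Update time.}
We rebuild the instance, with all its subinstances, after $\lceil m/\beta\rceil$ updates to it. Until then, each face has at most $2m/\beta$ objects. So the recursion has depth $O(1+\log_\beta n)$.

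An update affects at most one instance per depth, and costs $(\beta\log n)^{O(1)}$ time in each. This includes updating the sum of the values in its subtree of the recursion. A rebuild takes $m(\beta\log n)^{O(1)}$ time by repeated insertion, which is $(\beta\log n)^{O(1)}$ per update since the previous rebuild.

\smallskip\noindent\emph{Approximation ratio.}
The instances at one depth have disjoint point sets, and each includes all points of $P$ that lie in its squares. Hence their optima sum to at most $\opt$, and each depth contributes $O(\opt)$. To list the solution, we visit only the subtrees of positive value.

The last claim of the theorem follows by taking $\beta=\max\{4,n^{\delta/c}\}$ for a sufficiently large absolute constant $c$.
\end{proof}

\subsection{Lower Bound}\label{sec:lb}

The proof of Lemma~\ref{lem:zones} relies on the identity~\eqref{eq:square}. We show that an approximate version of it is not enough. The reduction is a grid encoding of the kind used by Dallant and Iacono~\cite{DI}, and it concerns the detection of infeasibility.

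Henzinger et al.~\cite{HKNS} proved the following consequence of the OMv conjecture. For every $\delta>0$, no algorithm with polynomial preprocessing of a Boolean $m\times m$ matrix $A$ can answer $m$ online Boolean queries $u^{\mathsf T}Av$ in total time $O(m^{3-\delta})$.

\begin{theorem}\label{thm:lb}
Fix $\eta,\delta>0$. Unless the OMv conjecture fails, no fully dynamic algorithm maintains a hitting set of any finite approximation ratio for rectangles of aspect ratio at most $1+\eta$ with amortized update time $O(n^{1/2-\delta})$. This holds even for integer coordinates of absolute value $O(\sqrt n)$.
\end{theorem}
\begin{proof}
Choose an integer $W=O(m)$ with $W>m$ and $(W+m)/(W-m)\le1+\eta$. For every entry $A_{ij}=1$, insert the rectangle
\[
R_{ij}=[-W-j,\;W+i]\times[-W+j,\;W-i].
\]
Its aspect ratio is at most $1+\eta$. The point $a_i=(W+i,W-i)$ lies exactly in the rectangles with first index $i$. The point $c_j=(-W-j,-W+j)$ lies exactly in those with second index $j$.

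Given $u$ and $v$, use $O(m)$ updates to set $P=\{a_i:u_i=0\}\cup\{c_j:v_j=0\}$. Then $\opt=\infty$ if and only if $u^{\mathsf T}Av=1$. We have $n=\Theta(m^2)$ as a bound on the number of objects, and $O(m^2)$ updates in total. So the assumed algorithm would answer all queries in $O(m^{3-2\delta})$ time.
\end{proof}

\section{Conclusions}

We have shown that a constant-factor approximate hitting set for arbitrary squares can be maintained while both points and squares change. The update time is polylogarithmic in the coordinate range, or $O(n^\delta)$ without a bound on the precision. Under the OMv conjecture, this separates hitting set from set cover for squares, and squares from rectangles of nearly the same shape.

We do not obtain a constant ratio and $(\log n)^{O(1)}$ update time simultaneously for real coordinates. The loss in Theorem~\ref{thm:real} arises because postponed squares are merged only within one layer. Also, unlike the structures in~\cite{CHSX}, ours has no fast test of whether a given point belongs to the current solution.

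\paragraph{Beyond Squares.}
Homothets of a fixed convex polygon have three degrees of freedom, as squares do, so an analogue of Lemma~\ref{lem:zones} seems plausible. The cones at their corners are not aligned with the cells, however, and a substitute for~\eqref{eq:quadrant} would be needed. Weighted points are another open case, since a blocker may cost much more than the points it replaces.

\end{document}
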